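\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\aA}{{\mathcal{A}}}
\newcommand{\eE}{{\mathcal{E}}}
\newcommand{\fF}{{\mathcal{F}}}
\newcommand{\oO}{{\mathcal{O}}}
\newcommand{\sS}{{\mathcal{S}}}
\newcommand{\tT}{{\mathcal{T}}}
\newcommand{\vV}{{\mathcal{V}}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\md}{\textrm{mod--}}
\newcommand{\twolim}{\underleftarrow{\textrm{2-lim}}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rref}{Ref}

\newtheorem{LEM}{Lemma}[section]
\newtheorem*{THM*}{Theorem}
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{EXM}[LEM]{Example}
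\newtheorem{REM}[LEM]{Remark}

\begin{document}

\title[Reconstruction of a surface from a sheaf of rank one]{Reconstruction of a surface from the subobjects of a reflexive sheaf of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bodzenta and Bondal says that a normal surface $X$ has a largest extension $\wh{X}$ by finitely many points, and that $\wh{X}$ is determined by the additive category of reflexive sheaves on $X$. We give a short proof over an arbitrary field.

The function field of $X$ and the local rings of its prime divisors are read off the subobjects of one sheaf of rank one. Zariski's main theorem then describes the affine open subsets of $\wh{X}$ in terms of these rings. Neither compactifications nor abelian envelopes are needed.

We also deduce the formula of Bodzenta and Bondal which glues $\wh{X}$ from the centres of CM affine categories. Its indexing set has to be made smaller: in the original form, the formula gives a non-separated scheme for the blow-up of $\mathbb{P}^2$ at a point.
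\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the way in which a normal surface $X$ is encoded in the category $\Rref(X)$ of its reflexive sheaves. Only the additive category is given. In particular, we are not told which of its sequences are exact in $\Coh(X)$.

Call an open embedding of normal surfaces \emph{big} if its complement is finite. Restriction along a big embedding is an equivalence on reflexive sheaves, so one can only hope to recover a surface to which no further point can be added. Following Bodzenta and Bondal \cite{BB}, we call $X$ \emph{codim-2-saturated} if it has no big embeddings other than isomorphisms. The main result of \cite{BB} is that every $X$ has a canonical big embedding into such a surface $\wh{X}$, and that $\wh{X}$ can be built from $\Rref(X)$. Our aim is an elementary proof.

The proof passes through the pair $(K,\vV)$, where $K$ is the function field of $X$ and $\vV$ is the set of local rings of the prime divisors of $X$, viewed as subrings of $K$. Let $A$ be a finitely generated integrally closed algebra with fraction field $K$. We call $A$ a \emph{chart} if the members of $\vV$ which contain $A$ are exactly the localisations of $A$ at its primes of height one.

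\begin{THM*}(\emph{cf.} Theorem \ref{thm_model})
A normal surface $X$ has a big embedding into a codim-2-saturated surface $\wh{X}$ which contains every other big extension of $X$. The non-empty affine open subsets of $\wh{X}$ are exactly the spectra of the charts.
\end{THM*}

There are two reasons for this. First, every point added to $X$ is a point at infinity of one fixed curve, namely the complement of an affine open subset. Hence only boundedly many points can be added. Second, Zariski's main theorem allows one to glue the spectrum of any chart to any big extension of $X$.

It remains to find $(K,\vV)$ in $\Rref(X)$. A non-zero object $L$ has rank one exactly when all non-zero morphisms out of it are monomorphisms. Its non-zero subobjects then correspond to effective divisors, and its maximal proper subobjects to prime divisors. The morphisms from non-zero subobjects of $L$ to $L$ form a field $K_L$. Those defined on a subobject not contained in a given maximal one form a subring. Let $\vV_L$ be the set of these subrings.

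\begin{THM*}(\emph{cf.} Theorem \ref{thm_main})
For any $L\in\Rref(X)$ of rank one, $(K_L,\vV_L)\simeq(K,\vV)$. Hence
\[
\wh{X}\simeq\varinjlim \Spec A,\qquad \Coh(\wh{X})\simeq\twolim\md A,
\]
where $A$ runs over the charts of $(K_L,\vV_L)$. The right-hand sides depend only on the additive category $\Rref(X)$.
\end{THM*}

In \cite{BB} the reconstruction has a different form. A category $\fF_I$ is attached to each finite set $I$ of simple objects in the right abelian envelope of $\Rref(X)$. The spectra of the centres $Z(\fF_I)$ are then glued over all $I$ for which $\fF_I$ is \emph{CM affine} (see Section \ref{sec_CM} for the definitions). This recipe needs a correction. For the blow-up of $\mathbb{P}^2$ at a point it produces a non-separated scheme, which contains both the exceptional curve and the point that was blown up (Example \ref{exm_blowup}). We call $I$ \emph{irredundant} if removing any one of its elements changes $Z(\fF_I)$.

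\begin{THM*}(\emph{cf.} Theorem \ref{thm_CM})
The charts are exactly the rings $Z(\fF_I)$ with $\fF_I$ CM affine and $I$ irredundant. Over these sets $I$,
\[
\wh{X}\simeq\varinjlim \Spec Z(\fF_I),\qquad \Coh(\wh{X})\simeq\twolim\md Z(\fF_I).
\]
Without irredundancy, the same formulas hold with $\wh{X}$ replaced by the colimit of the affinisations of the quasi-affine open subsets of $X$.
\end{THM*}

The last colimit is what \cite{BB} takes as the definition of $\wh{X}$. So we obtain \cite[Theorem 5.5, Corollary 5.6]{BB} under both readings of $\wh{X}$, each with the appropriate indexing set.

The argument of \cite{BB} uses Nagata's compactification theorem, finite generation of the ring of functions on a normal surface \cite{Sch}, the resolution property \cite{SV}, abelian envelopes, and the reconstruction theorems of Calabrese and Pirisi \cite{CP}. Bodzenta, Pe{\l}ka and Wei{\ss}mann \cite{BPW} gave a second construction of $\wh{X}$, over an algebraically closed field, by contracting boundary components of a compactification. They also treat algebraic spaces; their reconstruction theorem builds on \cite{BB} and \cite{CP}. Our proof of the first two theorems uses none of these results. The third one concerns abelian envelopes by its very statement. For it we quote a general criterion for recognising an envelope, and Nagata's theorem on complements of curves in affine surfaces.

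Several ideas are borrowed. Treating a variety through its local rings inside $K$ goes back to Zariski \cite[Chapter VI]{ZS}. Zariski's main theorem is applied to the closure of a graph in \cite[Proposition 2.4]{BB} and \cite[Proposition 3.2]{BPW}. The definition of $K_L$ is the classical construction of a ring of quotients from partially defined maps \cite{Ut, Gab}. Function fields appear as endomorphism rings in quotients of $\Coh(X)$ in \cite{MP}, and the local rings of divisors are recovered from such quotients in \cite{CP}.

\medskip
\noindent\textbf{Structure of the paper.}
In Section \ref{sec_model} we construct $\wh{X}$ and describe its affine open subsets. In Section \ref{sec_rank_one} we recover $(K,\vV)$ from $\Rref(X)$, which completes the proof of the reconstruction theorem. Section \ref{sec_CM} compares charts with the centres of CM affine categories. The identification of the categories $\fF_I$, needed only for this comparison, is in Appendix \ref{sec_envelope}.

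\medskip
\noindent\textbf{Notation.}
The field $k$ is arbitrary. A \emph{normal surface} is an integral, normal, separated $k$-scheme of finite type and of dimension two. Divisors are Weil divisors, and $\md A$ is the category of finitely generated $A$-modules. We put $U^{\aff}=\Spec H^0(U,\oO_U)$.

\section{The codim-2-saturated model and its charts}\label{sec_model}

We fix a normal surface $X$ with function field $K$. We bound the number of points which can be added to $X$, and show that an extension with the most points contains the spectrum of every chart.

\subsection{Models of the function field}~\\

A \emph{model} is a normal surface $Y$ whose function field is identified with $K$ over $k$. Morphisms of models are required to induce the identity on $K$, so there is at most one between two given models. We write $Y\subset Y'$ if it exists and is an open embedding.

A valuation ring $R$ of $K$ is \emph{centred} at $y\in Y$ if it dominates $\oO_{Y,y}$. As $Y$ is separated, there is at most one such point. For $Y=\Spec A$ there is one if and only if $A\subset R$.

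Let $\vV(Y)$ be the set of discrete valuation rings $\oO_{Y,D}\subset K$, where $D$ runs over the prime divisors of $Y$, and put $\vV=\vV(X)$. An embedding $Y\subset Y'$ is big if and only if $\vV(Y)=\vV(Y')$.

We use two standard facts about a normal surface $Y$.
\begin{itemize}
\item \emph{Hartogs' lemma}: $H^0(Y,\oO_Y)=\bigcap_{R\in\vV(Y)}R$.
\item \emph{Zariski's main theorem} \cite[Corollary 12.88]{GW}: a birational morphism to $Y$ from an integral separated $k$-scheme of finite type is an open embedding if it is quasi-finite, that is, if it contracts no curve to a point.
\end{itemize}

\subsection{A bound on the number of added points}~\\

The first lemma is well known.

\begin{LEM}\label{lem_pure}
The complement of a non-empty affine open subset $U$ of a normal surface $Y$ is a union of prime divisors.
\end{LEM}
\begin{proof}
Otherwise some closed point $y$ has an affine neighbourhood $W$ with $W\setminus U=\{y\}$. The set $W\cap U$ is affine because $Y$ is separated, and it has the same functions as $W$ by Hartogs' lemma. So $W\cap U=W$, a contradiction.
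\end{proof}

For an integral curve $C$, let $n(C)$ be the number of valuation rings of $k(C)/k$ which are not centred at any point of $C$. This number is finite. Indeed, if $t_1,\ldots,t_m$ generate the coordinate ring of an affine open subset of $C$, then each such valuation is a pole of some $t_j$.

\begin{PROP}\label{prop_bound}
Let $U\subset X$ be a non-empty affine open subset and $C_1,\ldots,C_r$ the components of $X\setminus U$. Any big embedding $X\subset Y$ satisfies
\[
|Y\setminus X|\leq n(C_1)+\ldots+n(C_r).
\]
\end{PROP}
\begin{proof}
By Lemma \ref{lem_pure}, $Y\setminus U$ is the union of the closures $\ol{C}_i\subset Y$. So a point $y\in Y\setminus X$ lies on some $\ol{C}_i$. Choose a valuation ring of $k(C_i)$ which dominates the local ring of $\ol{C}_i$ at $y$. Since $\ol{C}_i$ is separated, this ring is centred at no other point. Hence it is counted by $n(C_i)$, and it determines $y$.
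\end{proof}

\subsection{Charts}~\\

A \emph{chart} of $(K,\vV)$ is a finitely generated integrally closed $k$-subalgebra $A\subset K$, with fraction field $K$, such that
\begin{equation}\label{eqtn_chart}
\vV(\Spec A)=\{R\in\vV \mid A\subset R\}.
\end{equation}

If $Y$ is a model with $\vV(Y)=\vV$, then the coordinate ring $A$ of any non-empty affine open subset of $Y$ is a chart. Indeed, $\oO_{Y,D}$ contains $A$ if and only if the point at which it is centred, the generic point of $D$, lies in $\Spec A$. The next proposition is a converse.

\begin{PROP}\label{prop_glue}
Let $Y$ be a model with $\vV(Y)=\vV$ and let $A$ be a chart. There is a big embedding $Y\subset Y'$ such that $\Spec A\subset Y'$.
\end{PROP}
\begin{proof}
Put $W=\Spec A$. Let $\Gamma\subset Y\times_k W$ be the closure of the diagonal point $\Spec K$, with the reduced structure. Its projections to $Y$ and $W$ are birational. We show that they contract no curve.

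Let $c$ be the generic point of a curve in $\Gamma$, with images $y\in Y$ and $w\in W$. Choose a valuation ring $R$ of $K$ which dominates $\oO_{\Gamma,c}$. Then $R\neq K$, and $R$ is centred at $y$ and at $w$. So each of these points is either closed or of codimension one. They are not both closed, as only finitely many points of $Y\times_k W$ lie over a pair of closed points.

If $y$ has codimension one, then $R$ dominates the valuation ring $\oO_{Y,y}$, hence equals it. Thus $R\in\vV$ and $A\subset R$. By \eqref{eqtn_chart}, $R\in\vV(W)$, so $w$ has codimension one. If $w$ has codimension one, then similarly $R\in\vV(W)\subset\vV(Y)$, so $y$ has codimension one. Hence neither point is closed.

By Zariski's main theorem both projections are open embeddings. Glue $Y$ and $W$ along $\Gamma$. The result $Y'$ is integral, normal and of finite type, and it is separated because $\Gamma$ is closed in $Y\times_k W$. Finally, $\vV(Y')=\vV(Y)\cup\vV(W)=\vV$, so $Y\subset Y'$ is big.
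\end{proof}

An additive category does not come with a ground field, so we check that the definition of a chart does not need one.

\begin{LEM}\label{lem_constants}
The algebraic closure $k'$ of $k$ in $K$ is the largest subfield of $\bigcap_{R\in\vV}R$. In particular, the set of charts depends only on the abstract field $K$ and the set $\vV$ of its subrings.
\end{LEM}
\begin{proof}
The intersection is $H^0(X,\oO_X)$, and it contains $k'$ by normality. Suppose that one of its subfields contains an element $t$ transcendental over $k$. The morphism $t\colon X\to\mathbb{A}^1_k$ is dominant, so by Chevalley's theorem its image has finite complement. But $p(t)$ is invertible on $X$ for each of the infinitely many monic irreducible polynomials $p$ over the prime field, and no two of them have a common zero. This is a contradiction.

Every chart contains $k'$, which is finite over $k$. So replacing $k$ by $k'$ does not change the set of charts.
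\end{proof}

\subsection{The model $\wh{X}$}~\\

Proposition \ref{prop_bound} allows us to choose a big embedding $X\subset\wh{X}$ with $|\wh{X}\setminus X|$ as large as possible.

\begin{THM}\label{thm_model}
The surface $\wh{X}$ has the following properties.
\begin{enumerate}
\item It is codim-2-saturated.
\item Its non-empty affine open subsets are exactly the spectra of the charts. With $A$ running over the charts, ordered by inclusion,
\begin{equation}\label{eqtn_glue}
\wh{X}\simeq\varinjlim\Spec A,\qquad \Coh(\wh{X})\simeq\twolim\md A.
\end{equation}
\item For any big embedding $X\to Y$, there is a unique big embedding $Y\to\wh{X}$ which is the identity on $X$.
\end{enumerate}
\end{THM}
\begin{proof}
Part (1) holds by the choice of $\wh{X}$.

We have seen that non-empty affine open subsets give charts. Conversely, apply Proposition \ref{prop_glue} to $\wh{X}$ and a chart $A$. By (1), $Y'=\wh{X}$, so $\Spec A\subset\wh{X}$. Since morphisms of models are unique, $A\subset A'$ if and only if $\Spec A'\subset\Spec A$ inside $\wh{X}$. The non-empty affine open subsets cover $\wh{X}$ and are closed under finite intersections. So \eqref{eqtn_glue} expresses the gluing of morphisms and of sheaves along this cover.

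In (3), regard $Y$ as a model. Then $\vV(Y)=\vV$, so by (2) every non-empty affine open subset of $Y$ is open in $\wh{X}$. These embeddings agree on overlaps and define the unique morphism of models $Y\to\wh{X}$. It contracts no curve, hence is an open embedding. It is big because its image contains $X$.
\end{proof}

By (3), $\wh{X}$ is the only codim-2-saturated big extension of $X$, up to a unique isomorphism. We call it the \emph{codim-2-saturated model}.

\begin{REM}
Let $\mathscr{D}$ be the category of normal surfaces and big embeddings. By (3), $X\mapsto\wh{X}$ is left adjoint to the inclusion of the full subcategory of codim-2-saturated surfaces, and by (1) it inverts every morphism. So it is the localisation of $\mathscr{D}$ at all morphisms \cite[Proposition I.1.3]{GZ}, and $X\to\wh{X}$ is the adjunction unit. This is \cite[Theorem 2.10]{BB}.
\end{REM}

\section{Reconstruction of $\wh{X}$ from a sheaf of rank one}\label{sec_rank_one}

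We recognise the sheaves of rank one in $\Rref(X)$ and extract $(K,\vV)$ from any one of them.

We use the basic properties of reflexive sheaves on a normal scheme \cite[Section 1]{Har}, \cite[Tags 0EBJ, 0EBK]{St}. They are torsion-free, so a morphism between them is determined by its effect on the stalks at the generic point $\eta$. Duals of coherent sheaves are reflexive. Restriction to a big open subset is an equivalence. The reflexive subsheaves of rank one in the constant sheaf $K$ are the sheaves $\oO(D)$, and
\begin{equation}\label{eqtn_hom}
\Hom(\oO(D),\oO(D'))=H^0(X,\oO(D'-D))\subset K,
\end{equation}
where functions act by multiplication.

\subsection{Objects of rank one}~\\

\begin{LEM}\label{lem_rank}
Let $E\in\Rref(X)$.
\begin{enumerate}
\item For any $e\in E_\eta$ there are a divisor $D\geq0$ and a morphism $\oO(-D)\to E$ which sends $1\in K$ to $e$.
\item A morphism $E\to F$ is a monomorphism in $\Rref(X)$ if and only if $E_\eta\to F_\eta$ is injective.
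\item A non-zero $E$ has rank one if and only if every non-zero morphism out of $E$ is a monomorphism.
\end{enumerate}
\end{LEM}
\begin{proof}
(1) The functions $f$ with $fe\in E$ form a non-zero coherent ideal $J$. Take the double dual of the morphism $J\to E$, $f\mapsto fe$.

(2) Injectivity is clearly sufficient. If $e\neq0$ lies in the kernel, then (1) gives a non-zero morphism to $E$ whose composite with $E\to F$ vanishes.

(3) In rank one the condition follows from (2). If the rank is at least two, apply (1) to a non-zero element of $(E^\vee)_\eta$ and dualise. This gives a non-zero morphism $E\to\oO(D)$, which is not a monomorphism by (2).
\end{proof}

\subsection{The function field and the prime divisors}~\\

Let $L\in\Rref(X)$ have rank one. All subobjects below are taken in $\Rref(X)$. Define
\[
K_L=\varinjlim_{0\neq M\subset L}\Hom(M,L),
\]
where the transition maps are restrictions to smaller subobjects. To multiply the classes of $f\colon M\to L$ and $g\colon N\to L$, choose a non-zero $N'\subset N$ on which $g$ factors through a morphism $g'\colon N'\to M$, and take the class of $f\circ g'$.

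For a maximal proper subobject $P\subset L$, let $R_P\subset K_L$ consist of the classes of morphisms $M\to L$ with $M\not\subset P$. Let $\vV_L$ be the set of all $R_P$.

\begin{PROP}\label{prop_field}
The product on $K_L$ is well defined, and there is a ring isomorphism $K_L\simeq K$ which takes $\vV_L$ onto $\vV$.
\end{PROP}
\begin{proof}
We may assume that $L=\oO(B)$ for a divisor $B$. By Lemma \ref{lem_rank}(2), the non-zero subobjects of $L$ are the sheaves $\oO(B-D)$ with $D\geq0$. So \eqref{eqtn_hom} gives
\[
K_L=\bigcup_{D\geq0}H^0(X,\oO(D))=K.
\]
For $M=\oO(B-D)$ and $N=\oO(B-D')$ one can take $N'=\oO(B-D-D')$. For any choice of $N'$, the composite $f\circ g'$ is multiplication by the product of the two functions.

The maximal proper subobjects are $P=\oO(B-C)$ with $C$ prime. We have $\oO(B-D)\not\subset P$ if and only if $C$ is not a component of $D$. Thus $R_P$ consists of the functions with no pole along $C$, that is, $R_P=\oO_{X,C}$.
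\end{proof}

\subsection{Construction of $\wh{X}$ and $\Coh(\wh{X})$}~\\

\begin{THM}\label{thm_main}
Let $X$ be a normal surface. There is a non-zero $L\in\Rref(X)$ such that all non-zero morphisms out of $L$ are monomorphisms. For any such $L$,
\[
\wh{X}\simeq\varinjlim\Spec A,\qquad \Coh(\wh{X})\simeq\twolim\md A,
\]
where $A$ runs over the charts of $(K_L,\vV_L)$. Thus the additive category $\Rref(X)$ determines $\wh{X}$ and $\Coh(\wh{X})$. It determines $X$ itself if $X$ is codim-2-saturated.
\end{THM}
\begin{proof}
By Lemma \ref{lem_rank}(3), the objects in question are the sheaves of rank one, for example $\oO_X$. The pair $(K_L,\vV_L)$ is defined in terms of the additive category, and it is isomorphic to $(K,\vV)$ by Proposition \ref{prop_field}. It determines its charts by Lemma \ref{lem_constants}. Now apply \eqref{eqtn_glue}.
\end{proof}

\begin{COR}
For normal surfaces $X$ and $Y$, the categories $\Rref(X)$ and $\Rref(Y)$ are additively equivalent if and only if $\wh{X}\simeq\wh{Y}$ as schemes. They are $k$-linearly equivalent if and only if $\wh{X}\simeq\wh{Y}$ over $k$.
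\end{COR}
\begin{proof}
An equivalence $\Phi$ gives an isomorphism $(K_L,\vV_L)\simeq(K_{\Phi(L)},\vV_{\Phi(L)})$, which is $k$-linear if $\Phi$ is. The converse holds because $\Rref(X)\simeq\Rref(\wh{X})$.
\end{proof}

\section{Charts as centres of CM affine categories}\label{sec_CM}

We now derive the form of the reconstruction given in \cite[Section 5]{BB}, and determine when it has to be corrected.

The definitions are those of \cite{BB}. Let $\aA$ be the right abelian envelope of $\Rref(X)$ (see Appendix \ref{sec_envelope}) and $\tT\subset\aA$ the subcategory of objects of finite length. A finite set $I$ of isomorphism classes of simple objects generates a Serre subcategory $\sS_I$. Then $\fF_I\subset\aA/\sS_I$ is the full subcategory of objects which receive no non-zero morphism from $\tT/\sS_I$.

By Proposition \ref{prop_envelope}, the simple objects correspond to the prime divisors of $X$, and
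\[
\fF_I\simeq\Rref(U_I),\qquad\text{where } U_I=X\setminus\bigcup_{D\in I}D.
\]

The \emph{centre} $Z(\eE)$ of an additive category $\eE$ is the ring of endomorphisms of its identity functor. One calls $\eE$ \emph{CM affine} if, for some object $L$ with $\End(L)=Z(\eE)$, the functor $\Hom(L,-)$ is an equivalence onto the category of maximal Cohen--Macaulay $Z(\eE)$-modules.

\subsection{Centres and quasi-affine surfaces}~\\

The two statements below are \cite[Proposition 4.15, Theorem 5.3]{BB}. Lemma \ref{lem_rank} gives direct proofs of both.

\begin{LEM}\label{lem_centre}
For a normal surface $U$, $Z(\Rref(U))=H^0(U,\oO_U)$.
\end{LEM}
\begin{proof}
Functions act on all sheaves by multiplication. Conversely, a central element acts on $\oO_U$ as some function $f$. By naturality it acts as $f$ on the subsheaves $\oO(-D)$, and then on every $E_\eta$ by Lemma \ref{lem_rank}(1).
\end{proof}

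We shall use Nagata's theorem \cite[Theorem 5]{Nag}: \emph{the complement of a divisor in an affine normal surface is affine}.

\begin{PROP}\label{prop_CM}
A normal surface $U$ is quasi-affine if and only if $\Rref(U)$ is CM affine. In this case $U^{\aff}$ is a normal surface and $U\to U^{\aff}$ is a big embedding.
\end{PROP}
\begin{proof}
Put $A=H^0(U,\oO_U)$. If $U$ is quasi-affine, embed it into an affine normal surface and remove the prime divisors which miss $U$. By Nagata's theorem we get a big embedding into an affine surface, which is $\Spec A$ by Hartogs' lemma. Reflexive $A$-modules are the same as maximal Cohen--Macaulay ones \cite[Proposition 1.4.1]{BH}. So $L=\oO_U$ has the required property.

Conversely, assume that $\End(L)=A$ and that $\Hom(L,-)$ is fully faithful. This functor sends a non-zero $\varphi\colon L\to F$ to the map $A\to\Hom(L,F)$, $a\mapsto a\varphi$, which is injective because $F$ is torsion-free. A faithful functor reflects monomorphisms, so $\varphi$ is one. By Lemma \ref{lem_rank}(3), $L\simeq\oO(B)$ for some $B$.

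Let $C$ be a prime divisor, and let $f\in\oO_{U,C}$ have polar divisor $D$. The inclusion $\oO(B-D-C)\subset\oO(B-D)$ is not invertible, and it remains so after applying $\Hom(L,-)$. By \eqref{eqtn_hom}, some $a\in H^0(U,\oO(-D))$ does not vanish along $C$. As $af\in A$, we conclude that $\oO_{U,C}$ is a localisation of $A$. Hence $A$ has fraction field $k(U)$, and no curve in $U$ is contracted by all the functions in $A$.

Choose a finitely generated subalgebra $A'\subset A$ with fraction field $k(U)$. The birational morphism $U\to\Spec A'$ contracts finitely many curves. For each of them adjoin to $A'$ an element of $A$ which does not contract it, and then take the integral closure. Now $U\to\Spec A'$ is an open embedding by Zariski's main theorem.
\end{proof}

\subsection{Irredundant sets of simple objects}~\\

Put $A_I=Z(\fF_I)$. By Lemma \ref{lem_centre} and Hartogs' lemma,
\begin{equation}\label{eqtn_AI}
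A_I=H^0(U_I,\oO_{U_I})=\bigcap_{D\notin I}\oO_{X,D}.
\end{equation}
For $I\subset J$, the quotient functor $\fF_I\to\fF_J$ is restriction to $U_J$, and it induces the inclusion $A_I\subset A_J$.

Let $\Lambda$ be the poset of finite sets $I$ with $\fF_I$ CM affine. We say that $I$ is \emph{irredundant} if $A_{I\setminus\{D\}}\neq A_I$ for every $D\in I$. Let $\Lambda_0\subset\Lambda$ consist of the irredundant sets. Both posets are defined in terms of $\Rref(X)$ alone.

\begin{THM}\label{thm_CM}
Let $X$ be a normal surface.
\begin{enumerate}
\item The map $I\mapsto Z(\fF_I)$ is an isomorphism of $\Lambda_0$ with the poset of charts. Hence, with $I$ running over $\Lambda_0$,
\begin{equation}\label{eqtn_CM}
\wh{X}\simeq\varinjlim\Spec Z(\fF_I),\qquad\Coh(\wh{X})\simeq\twolim\md Z(\fF_I).
\end{equation}
\item The colimit $X^\sharp=\varinjlim U^{\aff}$ over the quasi-affine open subsets $U\subset X$ exists as a scheme. If $I$ runs over all of $\Lambda$, then \eqref{eqtn_CM} holds with $X^\sharp$ in place of $\wh{X}$.
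\item If $\Lambda=\Lambda_0$, then $X^\sharp\simeq\wh{X}$. Otherwise $X^\sharp$ is not separated.
\end{enumerate}
\end{THM}
\begin{proof}
By Proposition \ref{prop_CM}, $I\in\Lambda$ if and only if $U_I$ is quasi-affine. In this case $W_I=\Spec A_I$ is a model and $\vV(W_I)=\{\oO_{X,D}\mid D\notin I\}$.

(1) By \eqref{eqtn_AI}, $A_{I\setminus\{D\}}=A_I\cap\oO_{X,D}$. So $I$ is irredundant if and only if
\begin{equation}\label{eqtn_irred}
I=\{D\mid A_I\not\subset\oO_{X,D}\}.
\end{equation}
For $I\in\Lambda$ this is the chart condition \eqref{eqtn_chart} for $A_I$. It also shows that, on $\Lambda_0$, $A_I\subset A_J$ implies $I\subset J$.

Conversely, let $A$ be a chart and $I=\{D\mid A\not\subset\oO_{X,D}\}$. By Theorem \ref{thm_model}, $\Spec A$ is open in $\wh{X}$, and $I$ is the finite set of prime divisors which miss it. By Lemma \ref{lem_pure}, $U_I=X\cap\Spec A$. This is a big open subset of $\Spec A$, so $I\in\Lambda$ and $A_I=A$. Thus \eqref{eqtn_irred} holds. Formulas \eqref{eqtn_CM} are now \eqref{eqtn_glue}.

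(2) Let $I\in\Lambda$ and let $J\supset I$ be finite; then $J\in\Lambda$. Remove from $W_I$ the closures of the divisors in $J\setminus I$. The result is affine by Nagata's theorem and contains $U_J$ as a big open subset, so it is $W_J$. In particular, $W_J\cap W_{J'}=W_{J\cup J'}$ inside $W_I$. Hence the $W_I$, $I\in\Lambda$, glue along the open subsets $W_{I\cup J}$. The resulting scheme is $\varinjlim_\Lambda W_I$, and its category of coherent sheaves is the $2$-limit of the categories $\md A_I$.

A non-empty quasi-affine open $U\subset X$ is big in $U_I$, where $I$ is the set of prime divisors which miss $U$. So $U^{\aff}=U_I^{\aff}$. The morphism $U_I\to U^{\aff}$ is an open embedding on $U$, hence on $U_I$ by Zariski's main theorem. Thus $I\in\Lambda$, and $U_I$ is the smallest set of this form containing $U$. It follows that the $U_I$, $I\in\Lambda$, are cofinal among the quasi-affine open subsets, and $\varinjlim_\Lambda W_I=X^\sharp$.

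(3) The first claim follows from (1) and (2). If $I\in\Lambda\setminus\Lambda_0$, then $A_I\subset\oO_{X,D}$ for some $D\in I$. So $\oO_{X,D}$ is centred at a point of $W_I$. The local ring of this point is not $\oO_{X,D}$, because $\oO_{X,D}\notin\vV(W_I)$. But $\oO_{X,D}$ is the local ring of a point of $W_J$, for any affine $U_J$ which meets $D$. Hence it is centred at two points of $X^\sharp$.
\end{proof}

\begin{EXM}\label{exm_blowup}
Let $X$ be the blow-up of $\mathbb{P}^2$ at the origin of $\mathbb{A}^2\subset\mathbb{P}^2$. It is proper, so $\wh{X}=X$. Let $E$ be the exceptional curve, $H$ the line at infinity and $I=\{E,H\}$. Then $U_I=\mathbb{A}^2\setminus\{0\}$ is quasi-affine and $A_I=k[x,y]=A_{\{H\}}$. Thus $I\in\Lambda\setminus\Lambda_0$, and $X^\sharp$ is not separated: it contains both $E$ and the origin.

In \cite[Section 2.3]{BB} the codim-2-saturated model is defined as $X^\sharp$. The example shows that, with this definition, the separatedness asserted in \cite[Theorem 2.6]{BB} fails. So does the assertion of \cite[Corollary 5.6]{BB} that a codim-2-saturated surface is the colimit over all of $\Lambda$. Both statements hold once $\Lambda$ is replaced by $\Lambda_0$.
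\end{EXM}

\appendix

\section{The right abelian envelope of $\Rref(X)$}\label{sec_envelope}

Here we identify the categories $\fF_I$. The result is from \cite[Section 4]{BB}; we include a proof which does not use the resolution property.

The \emph{right abelian envelope} of an exact category is an abelian category which receives a universal right exact functor from it. For $\Rref(X)$ the exact structure consists of all kernel--cokernel pairs. We quote the following general fact, see \cite[Appendix B]{BvdB} and \cite[Theorem 4.9]{BBenv}. \emph{Let $\eE$ be the torsion-free class of a torsion pair in an abelian category $\aA$. Then the kernel--cokernel pairs in $\eE$ are the short exact sequences of $\aA$ with terms in $\eE$. If every object of $\aA$ is a quotient of an object of $\eE$, then $\aA$ is the right abelian envelope of $\eE$.}

Let $\aA(X)$ be the Serre quotient of $\Coh(X)$ by the sheaves with finite support.

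\begin{PROP}\label{prop_envelope}
The right abelian envelope of $\Rref(X)$ is $\aA(X)$. Its objects of finite length are the torsion sheaves, and its simple objects are the sheaves $\oO_D$ for prime divisors $D$. Restriction to $U_I$ gives an equivalence $\fF_I\simeq\Rref(U_I)$.
\end{PROP}
\begin{proof}
Let $E$ be reflexive. A morphism whose kernel and cokernel have finite support induces an isomorphism of double duals, so it is inverted by $\Hom(-,E)=\Hom((-)^{\vee\vee},E)$. Hence $\Hom(F,E)$ is the same in $\Coh(X)$ and in $\aA(X)$, for every $F$. The morphism $F\to F^{\vee\vee}$ has torsion kernel and a cokernel with finite support. Therefore $\Rref(X)$ is a full subcategory of $\aA(X)$, and it is the torsion-free class of a torsion pair whose torsion class consists of the torsion sheaves.

A section of $F$ over an open subset extends to a morphism $J^n\to F$, where $J$ is the ideal of the complement \cite[Tag 01YB]{St}. So $F$ is a quotient of a finite sum of ideal sheaves. In $\aA(X)$ these are isomorphic to their double duals. By the fact quoted above, $\aA(X)$ is the envelope.

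Every coherent sheaf has a finite filtration whose factors are non-zero ideal sheaves on integral closed subschemes \cite[Tag 01YF]{St}. In $\aA(X)$, a factor on a point is zero. A factor on a prime divisor $D$ is isomorphic to $\oO_D$, which is simple and determines $D$. A factor on $X$ is isomorphic to some $\oO(B)$, which has infinite length. This describes $\tT$ and the simple objects. It also shows that $\sS_I$ consists of the sheaves whose restriction to $U_I$ has finite support.

Since $\Coh(U_I)$ is the quotient of $\Coh(X)$ by the sheaves supported outside $U_I$ \cite{Gab}, we get $\aA(X)/\sS_I\simeq\aA(U_I)$. Under this equivalence $\tT/\sS_I$ becomes the class of torsion sheaves. By the first paragraph, applied to $U_I$, its right orthogonal is $\Rref(U_I)$.
\end{proof}

\end{document}
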